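\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathbf{h}}

\begin{document}

\title{A Contraction Approach to the TAP Equations\\ for the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the cavity form of the Thouless--Anderson--Palmer (TAP) equations for the one and two point functions of the Sherrington--Kirkpatrick model, a theorem of Adhikari, Brennecke, von Soosten and Yau. We deduce the equations from the stability of the correlation functions under a small random shift of the external field. This stability follows from a single contraction estimate, based on the Gaussian Poincar\'e inequality. The proof needs no stochastic calculus, no overlap concentration and no three point functions. It applies to every inverse temperature $\beta<1$, uniformly in the external field.
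\end{abstract}

\section{Introduction}

The Sherrington--Kirkpatrick model \cite{SK} is the random measure on $\{-1,1\}^N$ with weights proportional to $e^{H_N(\sigma)}$, where
\begin{equation}\label{eq:H}
H_N(\sigma)=\sum_{1\le i<j\le N}g_{ij}\sigma_i\sigma_j+h\sum_{i=1}^N\sigma_i .
\end{equation}
Here $h\in\R$, and the $g_{ij}$ are independent centered Gaussians with variance $t/N$, so that $t=\beta^2$. We put $g_{ji}=g_{ij}$ and $g_{ii}=0$. General accounts of the model can be found in \cite{MPV,Tal}.

Write $\langle\cdot\rangle$ for the average under this measure. Our subject is the behavior of the magnetizations and the two point functions,
\[
m_i=\langle\sigma_i\rangle,\qquad m_{ij}=\langle\sigma_i\sigma_j\rangle-m_im_j .
\]
Thouless, Anderson and Palmer \cite{TAP} argued that, at high temperature,
\begin{equation}\label{eq:TAP}
m_i\approx\tanh\Big(h+\sum_{k\ne i}g_{ik}m_k-t(1-q_N)m_i\Big),\qquad q_N=\frac1N\sum_{k=1}^Nm_k^2 .
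\end{equation}

The proofs of \eqref{eq:TAP} by Talagrand \cite{Tal} and Chatterjee \cite{Cha} start from the concentration of the overlap. Kusuoka and Nakajima \cite{KN1} recently proved this concentration for all $t<1$, and replica symmetry is now known up to the de Almeida--Thouless line \cite{Lop,KN2}. TAP equations for the two point functions underlie the bounds on the covariance matrix in \cite{EG,BXY,DHMR}.

Adhikari, Brennecke, von Soosten and Yau \cite{ABSY} found a derivation that bypasses the overlap. Their main theorem gives a hierarchical, or cavity, form of the equations for both $m_i$ and $m_{ij}$ when $t<\log2$. They run the rows of the coupling matrix as Brownian motions and bound the two point functions by iterating a Gronwall estimate over the rows. A second iteration bounds the three point functions, and several further It\^o expansions then produce the equations.

The purpose of this note is to prove their theorem by a shorter, elementary argument. Let $m_k^{(i)}$ and $m_{kl}^{(i)}$ be the one and two point functions of the system obtained by deleting from \eqref{eq:H} all terms that contain $\sigma_i$.

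\begin{theorem}\label{thm:main}
Let $0\le t<1$. There is a constant $C_t$ such that, for all $N$, $h$ and $i$,
\begin{equation}\label{eq:main1}
\E\bigg[m_i-\tanh\Big(h+\sum_{k\ne i}g_{ik}m_k^{(i)}\Big)\bigg]^2\le\frac{C_t}{N}.
\end{equation}
If $0<\epsilon\le1$ and $(1+\epsilon)^2t<1$, there is a constant $C_{t,\epsilon}$ such that, for all $N$, $h$ and $i\ne j$,
\begin{equation}\label{eq:main2}
\E\bigg[m_{ij}-\bigg(1-\tanh^2\Big(h+\sum_{k\ne i}g_{ik}m_k^{(i)}\Big)\bigg)\sum_{l\ne i}g_{il}m_{lj}^{(i)}\bigg]^2\le\frac{C_{t,\epsilon}}{N^{1+\epsilon}}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{ABSY}, which asserts the same bounds for $t<\log2$ and sufficiently small $\epsilon$. In that range of $t$, every $\epsilon\le1/5$ is admissible.

The idea of the proof is as follows. The spin $\sigma_i$ acts on the other spins by shifting their external field by $\pm g_i$, where $g_i=(g_{ik})_k$. Theorem \ref{thm:main} amounts to saying that the odd part of their response is nearly linear in $g_i$. By the Poincar\'e inequality, the error is controlled by the increments of $m_k^{(i)}$ and $m_{kj}^{(i)}$ under this shift. The usual next step is to expand such increments in higher correlation functions, as in \cite{ABSY,DHMR}. We observe instead that, when one more spin is removed, \emph{the increments satisfy the same recursive inequality as the two point functions themselves}, up to a small source term. One contraction lemma therefore bounds all of these quantities, and no expansion is needed.

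Two ingredients come from earlier work. From \cite{ABSY} we take the conditioning identity \eqref{eq:id2} and the use of a moment slightly above two to gain a power of $N$ in products. Franz \cite[Proposition 5]{Fra} bounds $\sum_j\E\,m_{ij}^2$ by applying the Poincar\'e inequality to an odd function of one row of couplings, and then taking a supremum over subsystems and fields. Lemmas \ref{lm:poincare} and \ref{lm:contraction} are an abstract $L^p$ version of his argument, and \eqref{eq:b1} is essentially his bound when $p=2$. That bound can replace the first Gronwall iteration of \cite{ABSY}. Our contribution is the treatment of the increments in \eqref{eq:b2}, \eqref{eq:b3} and \eqref{eq:linear}, which replaces the three point estimates and all the remaining It\^o expansions. The only external result used to prove Theorem \ref{thm:main} is the Gaussian Poincar\'e inequality.

The same estimates also yield the Onsager correction in \eqref{eq:TAP}. For $t<\log2$, the following statement is the first part of the corollary in \cite{ABSY}.

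\begin{cor}\label{cor:TAP}
Let $0\le t<1$. There is a constant $C_t$ such that, for all $N$, $h$ and $i$,
\[
\E\bigg[m_i-\tanh\Big(h+\sum_{k\ne i}g_{ik}m_k-t(1-q_N)m_i\Big)\bigg]^2\le\frac{C_t}{N}.
\]
\end{cor}

Section \ref{sec:notation} fixes the notation, and Section \ref{sec:bounds} contains the contraction lemma and its three applications. Theorem \ref{thm:main} is proved in Section \ref{sec:cavity} and Corollary \ref{cor:TAP} in Section \ref{sec:TAP}.

\section{Notation}\label{sec:notation}

Let $[N]=\{1,\dots,N\}$, and let $g_k=(g_{kl})_{l\in[N]}$ be the $k$-th row of couplings. For $S\subset[N]$ and $x\in\R^N$, set
\[
F^S(x)=\log\sum_{\sigma\in\{-1,1\}^S}\exp\Big(\sum_{k,l\in S,\;k<l}g_{kl}\sigma_k\sigma_l+\sum_{k\in S}x_k\sigma_k\Big),
\]
with $F^\emptyset=0$. Writing $\partial_k=\partial/\partial x_k$, the derivatives
\[
m_k^S=\partial_kF^S,\qquad m_{kl}^S=\partial_k\partial_lF^S
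\]
are the one and two point functions of the spins in $S$ in the field $x$. They lie in $[-1,1]$, and they vanish if an index is outside $S$. We abbreviate $S\setminus\{k\}$ by $S\setminus k$.

The site $i$ is fixed throughout, and $V=[N]\setminus i$. At the point $\hh=(h,\dots,h)$, the choice $S=[N]$ gives $m_k$ and $m_{kl}$, while $S=V$ gives $m_k^{(i)}$ and $m_{kl}^{(i)}$.

By a \emph{random function} we mean a smooth function $f:\R^N\to\R$ that depends on the couplings and whose gradient is bounded by a deterministic constant. For such $f$, define
\[
\delta_kf(x)=\tfrac12\big(f(x+g_k)-f(x-g_k)\big),\qquad Df(x)=f(x+g_i)-f(x).
\]
The operators $\delta_k$, $D$ and $\partial_l$ commute. We use the norm
\[
\|f\|_p=\sup_{x\in\R^N}\big(\E|f(x)|^p\big)^{1/p},
\]
which for a random variable is the usual $L^p$ norm. Conditioning on $g_k$ shows that
\begin{equation}\label{eq:shift}
\|f(x\pm g_k)\|_p\le\|f\|_p\qquad\text{if $f$ is independent of $g_k$.}
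\end{equation}
The letter $C$ stands for constants that depend only on $t$ and $\epsilon$.

\section{Bounds on Correlation Functions and Their Increments}\label{sec:bounds}

Let $k\in S$. The configurations with $\sigma_k=\pm1$ contribute $\exp\big(\pm x_k+F^{S\setminus k}(x\pm g_k)\big)$ to $\exp F^S(x)$. Hence
\begin{equation}\label{eq:id1}
m_k^S=\tanh\big(x_k+\delta_kF^{S\setminus k}\big),
\end{equation}
and differentiation in $x_j$ gives
\begin{equation}\label{eq:id2}
m_{kj}^S=\big(1-(m_k^S)^2\big)\big(\one_{k=j}+\delta_km_j^{S\setminus k}\big).
\end{equation}

To estimate $\delta_k$, we use the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM}. It states that $\operatorname{Var}w(g)\le\tau\,\E|\nabla w(g)|^2$ if $g$ has independent centered Gaussian entries of variance at most $\tau$, and $w$ is a $C^1$ function with $\E\,w(g)^2<\infty$.

\begin{lemma}\label{lm:poincare}
Let $p\ge2$ and $\theta=p\sqrt t/2$. If the random function $f$ is independent of $g_k$, then for every $x\in\R^N$,
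\[
\|\delta_kf(x)\|_p^2\le\frac{\theta^2}{N}\sum_{l=1}^N\|\partial_lf(x+g_k)\|_p^2 .
\]
\end{lemma}

\begin{proof}
Let $u(y)=\frac12(f(x+y)-f(x-y))$. The function $w=u|u|^{p/2-1}$ is $C^1$ and odd, so $w(g_k)$ has mean zero conditionally on $f$. Apply the Poincar\'e inequality to $w$, average over $f$, and use H\"older's inequality. With all functions evaluated at $g_k$, this gives
\[
\|u\|_p^p\le\frac tN\,\frac{p^2}{4}\sum_l\E\,|u|^{p-2}(\partial_lu)^2\le\frac{\theta^2}{N}\,\|u\|_p^{p-2}\sum_l\|\partial_lu\|_p^2 .
\]
The left side is finite because $\nabla f$ is bounded. Finally, $\partial_lu(g_k)$ is the average of the two identically distributed variables $\partial_lf(x\pm g_k)$, so $\|\partial_lu(g_k)\|_p\le\|\partial_lf(x+g_k)\|_p$.
\end{proof}

Lemma \ref{lm:poincare} bounds $\delta_k$ in terms of derivatives, whereas \eqref{eq:id1} and \eqref{eq:id2} bound derivatives in terms of $\delta_k$. The next lemma closes this loop.

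\begin{lemma}\label{lm:contraction}
Let $p\ge2$ with $\theta=p\sqrt t/2<1$, and let $U\subset[N]$. For each $S\subset U$, let $f^S$ be a random function that depends on $x$ only through $(x_l)_{l\in S}$ and is independent of $g_k$ for each $k\in U\setminus S$. Suppose that there are numbers $r_k\ge0$ with
\begin{equation}\label{eq:hyp}
\|\partial_kf^S\|_p\le r_k+\|\delta_kf^{S\setminus k}\|_p\qquad\text{for all }k\in S\subset U .
\end{equation}
Then, with $\rho^2=N^{-1}\sum_{l\in U}r_l^2$, we have
\[
\|\delta_kf^{S\setminus k}\|_p\le\frac{\theta\rho}{1-\theta}\qquad\text{for all }k\in S\subset U .
\]
\end{lemma}

\begin{proof}
Let $a$ be the maximum of $\|\delta_kf^{S\setminus k}\|_p$ over all $k\in S\subset U$. It is finite because the gradients are bounded. The derivative $\partial_lf^{S\setminus k}$ vanishes unless $l\in S\setminus k$, and in that case its norm is at most $r_l+a$ by \eqref{eq:hyp}. So Lemma \ref{lm:poincare}, \eqref{eq:shift} and the triangle inequality give
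\[
a\le\theta\Big(\frac1N\sum_{l\in U}(r_l+a)^2\Big)^{1/2}\le\theta\rho+\theta a . \qedhere
\]
\end{proof}

From now on, $t$ and $\epsilon$ are as in Theorem \ref{thm:main} and $p=2+2\epsilon$. Then Lemma \ref{lm:contraction} applies with both exponents $2$ and $p$. If $X,Y$ are random variables with $|XY|\le2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:product}
\E(XY)^2\le2\,\E|XY|^{1+\epsilon}\le2\big(\|X\|_p\|Y\|_p\big)^{1+\epsilon}.
\end{equation}

\begin{lemma}\label{lm:bounds}
For every $j\in[N]$, we have
\begin{align}
\|\delta_km_j^{S\setminus k}\|_p&\le CN^{-1/2}\qquad\text{for all }k\in S\subset[N],\label{eq:b1}\\
\|Dm_k^S\|_p&\le CN^{-1/2}\qquad\text{for all }k\in S\subset V,\label{eq:b2}\\
\frac1N\sum_{k\in V}\|Dm_{kj}^V\|_2^2&\le CN^{-1-\epsilon}.\label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lm:contraction} to $m_j^S$ with $U=[N]$, and then to $DF^S$ and $Dm_j^S$ with $U=V$. These functions depend on $x$ only through $(x_l)_{l\in S}$. The first involves only couplings within $S$, and the other two involve only couplings within $S\cup\{i\}$. So the independence assumption holds in each case, and it remains to check \eqref{eq:hyp}.

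\smallskip
\noindent\emph{The family $f^S=m_j^S$.} By \eqref{eq:id2}, condition \eqref{eq:hyp} holds with $r_k=\one_{k=j}$. Thus $\rho=N^{-1/2}$, and \eqref{eq:b1} follows.

\smallskip
\noindent\emph{The family $f^S=DF^S$.} Since $\tanh$ is $1$-Lipschitz, \eqref{eq:id1} implies
\[
|\partial_kf^S|=|Dm_k^S|\le|g_{ik}|+|\delta_kf^{S\setminus k}| .
\]
Hence \eqref{eq:hyp} holds with $r_k=\|g_{ik}\|_p\le CN^{-1/2}$. Thus $\rho\le CN^{-1/2}$, and inserting the conclusion of Lemma \ref{lm:contraction} into \eqref{eq:hyp} proves \eqref{eq:b2}.

\smallskip
\noindent\emph{The family $f^S=Dm_j^S$.} Apply the product rule $D(vw)=v(\,\cdot+g_i)\,Dw+w\,Dv$ to \eqref{eq:id2}, with $v=1-(m_k^S)^2$. Since $|v|\le1$ and $|Dv|\le2|Dm_k^S|$, we get
\[
|\partial_kf^S|=|Dm_{kj}^S|\le2\,|Dm_k^S|\,\big(\one_{k=j}+|\delta_km_j^{S\setminus k}|\big)+|\delta_kf^{S\setminus k}| .
\]
By \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:product}, condition \eqref{eq:hyp} holds with exponent $2$ and
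\[
r_k=CN^{-1/2}\,\one_{k=j}+CN^{-(1+\epsilon)/2}.
\]
As $\epsilon\le1$, we have $\rho^2\le CN^{-1-\epsilon}$. Lemma \ref{lm:contraction} and \eqref{eq:hyp} give $\|Dm_{kj}^V\|_2\le r_k+C\rho$. Squaring and averaging over $k$ proves \eqref{eq:b3}.
\end{proof}

\noindent\emph{Remark.} We discarded the factor $1-(m_k^S)^2$ in \eqref{eq:id2}. This makes the constants independent of $h$. It is also the reason why the argument stops at $t=1$ and does not reach the de Almeida--Thouless line when $h\neq0$.

\section{Proof of the Cavity Equations}\label{sec:cavity}

It remains to linearize \eqref{eq:id1} and \eqref{eq:id2} in $g_i$, which takes one more use of Lemma \ref{lm:poincare}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a random function independent of $g_i$. Applying Lemma \ref{lm:poincare} at $x=\hh$ to the function $y\mapsto f(y)-y\cdot\nabla f(\hh)$ gives
\begin{equation}\label{eq:linear}
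\big\|\delta_if(\hh)-g_i\cdot\nabla f(\hh)\big\|_s^2\le\frac CN\sum_{l=1}^N\|D\partial_lf\|_s^2,\qquad s\in\{2,p\}.
\end{equation}
Set
\[
T=\tanh\Big(h+\sum_{k\ne i}g_{ik}m_k^{(i)}\Big),\qquad Y=\delta_im_j^V(\hh),\qquad L=\sum_{l\ne i}g_{il}m_{lj}^{(i)} .
\]

First take $f=F^V$. Then $m_i=\tanh(h+\delta_if(\hh))$ by \eqref{eq:id1}, while $T=\tanh(h+g_i\cdot\nabla f(\hh))$. So \eqref{eq:linear} and \eqref{eq:b2} imply
\begin{equation}\label{eq:first}
\|m_i-T\|_p\le CN^{-1/2}.
\end{equation}
Choosing an admissible $\epsilon$ in terms of $t$, we obtain \eqref{eq:main1}.

Next take $f=m_j^V$ with $j\ne i$. Then \eqref{eq:linear} and \eqref{eq:b3} imply $\E(Y-L)^2\le CN^{-1-\epsilon}$. By \eqref{eq:id2} we have $m_{ij}=(1-m_i^2)Y$, and therefore
\[
\big|m_{ij}-(1-T^2)L\big|=\big|(1-T^2)(Y-L)+(T^2-m_i^2)Y\big|\le|Y-L|+2\,|m_i-T|\,|Y| .
\]
Since $\|Y\|_p\le CN^{-1/2}$ by \eqref{eq:b1}, the bounds \eqref{eq:first} and \eqref{eq:product} show that the last term also has second moment at most $CN^{-1-\epsilon}$. This proves \eqref{eq:main2}.
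\end{proof}

\section{Proof of the Classical TAP Equations}\label{sec:TAP}

To pass from \eqref{eq:main1} to \eqref{eq:TAP}, we use a standard consequence of Gaussian integration by parts. If $g\sim\mathcal N(0,\tau I)$ and $w$ is a smooth vector field which is bounded together with its derivatives, then
\begin{equation}\label{eq:div}
\E\big(g\cdot w(g)-\tau\operatorname{div}w(g)\big)^2=\tau\,\E|w(g)|^2+\tau^2\sum_{k,l}\E\,\partial_lw_k(g)\,\partial_kw_l(g).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:TAP}]
Write $X\simeq X'$ if $\|X-X'\|_2\le CN^{-1/2}$. For $k\in V$, let $m_k^\pm=m_k^V(\hh\pm g_i)$. Conditioning on $\sigma_i$ gives
\begin{equation}\label{eq:mix}
m_k=\frac{1+m_i}{2}\,m_k^++\frac{1-m_i}{2}\,m_k^- .
\end{equation}
In particular $|m_k^\pm-m_k|\le2|\delta_im_k^V(\hh)|$, so $m_k^\pm\simeq m_k$ by \eqref{eq:b1}.

Apply \eqref{eq:div} in the variables $(g_{ik})_{k\in V}$, with $w_k=m_k^\pm-m_k^{(i)}$ and $\tau=t/N$. The derivative of $w_k$ in $g_{il}$ is $\pm m_{kl}^V(\hh\pm g_i)$. By \eqref{eq:shift}, \eqref{eq:id2}, \eqref{eq:b1} and \eqref{eq:b2}, the right side of \eqref{eq:div}, averaged over the other couplings, is at most
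\[
\frac tN\sum_{k\in V}\|Dm_k^V\|_2^2+\frac{t^2}{N^2}\sum_{k,l\in V}\|m_{kl}^V\|_2^2\le\frac CN .
\]
Since $m_{kk}^V=1-(m_k^V)^2$, it follows that
\[
\sum_{k\in V}g_{ik}\big(m_k^\pm-m_k^{(i)}\big)\simeq\pm\frac tN\sum_{k\in V}\big(1-(m_k^\pm)^2\big)\simeq\pm\,t(1-q_N).
\]
Averaging the two signs with the weights in \eqref{eq:mix} gives $\sum_{k\in V}g_{ik}(m_k-m_k^{(i)})\simeq t(1-q_N)m_i$. The claim now follows from \eqref{eq:main1}, because $\tanh$ is $1$-Lipschitz.
\end{proof}

\end{document}
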